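\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}

\title[Group algebras of Golod--Shafarevich groups]{On the Kurosh problem
and free subalgebras for group algebras of Golod--Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{quest}{Question}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
The method of Golod and Shafarevich gives counterexamples to both the Kurosh
problem and the Burnside problem, and one may ask whether it can give the two
at once, in the form of an algebraic group algebra. We show that it cannot:
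over every field, the group algebra of every Golod--Shafarevich group contains
a free algebra on two generators, even when the group is torsion. The same is
true for any group with a subgroup mapping onto a direct product of two
nonamenable groups.
\end{abstract}
\maketitle

\section{Introduction}

Kurosh asked whether a finitely generated algebraic algebra must be
finite-dimensional, and Burnside asked whether a finitely generated torsion
group must be finite. Golod \cite{Go} answered both questions in the negative,
using his work with Shafarevich \cite{GS}. Counterexamples to the first
question can now be made very small. Lenagan and Smoktunowicz \cite{LS}
constructed nil algebras of polynomially bounded growth over countable fields,
and Bell and Young \cite{BY} obtained subexponential growth over a general
field. Recently Zheng \cite{Zh} reached Gelfand--Kirillov dimension two over
every field; see also Gubarev \cite{Gu}.

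Much less is known about group algebras, where the two problems meet. If $K$
has characteristic zero and $KG$ is algebraic, then $G$ is locally finite, by a
theorem of Herstein (see \cite[Chapter 2]{Pa}). In characteristic $p$ the
corresponding question is open. It contains Kaplansky's problem
\cite[Problem 9]{Ka} of whether an infinite finitely generated $p$-group can
have a nil augmentation ideal. Golod's groups are natural candidates, since
they are built inside nil algebras. Hammoudi \cite{Ha} reduced Kaplansky's
problem over uncountable fields to the study of their just infinite quotients.

The strongest way in which an algebra can fail to be algebraic is by containing
a free algebra on two generators. It is expected that $KG$ contains one
whenever $G$ is nonamenable. Indeed, for integral group rings it is conjectured
that there is even a free right ideal of rank two
\cite[Conjecture 0.1]{KL}. This is clear if $G$ has a noncyclic free subgroup,
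and it is known for certain more exotic groups by work of Ivanov \cite{Iv}.
Bartholdi \cite{Ba} proved that if $G$ is nonamenable, then $(KG)^{n+1}$ embeds
in $(KG)^n$ for some $n$. When $KG$ is a domain, Kielak deduced in the appendix
to \cite{Ba} that it is not an Ore domain, and hence it contains a free algebra
\cite{Ja}. This argument does not apply to torsion groups, whose group algebras
have many zero divisors.

Our main result covers all Golod--Shafarevich groups (see Section 2 for the
definition).

\begin{thm}\label{thm: main1}
Let $K$ be a field and let $G$ be a Golod--Shafarevich group. Then $KG$
contains a free $K$-algebra on two generators. In particular, $KG$ is not
algebraic and its augmentation ideal is not nil.
\end{thm}

The field may be finite, and its characteristic need not be related to the
prime with respect to which $G$ is Golod--Shafarevich. For every $d$, Golod's
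method gives such groups in which any $d$ elements generate a finite subgroup.
Any family of elements of $KG$ supported on a common set of size $d$ then
generates a finite-dimensional algebra, and yet $KG$ has a free subalgebra.
Zelmanov \cite{Ze} proved that a Golod--Shafarevich pro-$p$ group contains a
nonabelian free pro-$p$ group. Theorem \ref{thm: main1} shows that in the group
algebra a free object is present before any completion is taken.

We obtain Theorem \ref{thm: main1} by combining a theorem of Ershov \cite{Er}
with the following general criterion.

\begin{thm}\label{thm: main2}
Let $K$ be a field and let $G$ be a group. Suppose that some subgroup of $G$
maps onto a direct product of two nonamenable groups. Then $KG$ contains a free
$K$-algebra on two generators.
\end{thm}

In particular, $K[H\times H]$ contains a free algebra for every nonamenable
group $H$. Our results fall short of the general problems in two respects. We
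do not prove that $KH$ itself contains a free algebra for every nonamenable
$H$, and we prove nothing about Kaplansky's problem for amenable groups.

The proof rests on Bartholdi's construction, which gives a free pair of
matrices over the group algebra of the first factor. The difficulty is to pass
from matrices to elements. (If $K$ is uncountable and one only wants a
transcendental element, this is immediate, since matrix rings over algebraic
$K$-algebras are then algebraic \cite{Am}.) We use the same construction a
second time, in a quantitative form, to show that the group algebra of the
second factor has simple modules of arbitrarily large dimension over their
endomorphism rings. The density theorem then supplies elements that act as
matrix units.

The paper is organized as follows. In Section 2 we recall what we need about
amenability and find direct products in quotients of Golod--Shafarevich groups.
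In Section 3 we prove the quantitative form of Bartholdi's theorem. In
Section 4 we construct the free subalgebras, and in Section 5 we list some
questions.

\section{Amenability and Golod--Shafarevich groups}

By F{\o}lner's criterion, a group $H$ is \emph{nonamenable} if and only if
there are a finite subset $S_0\subseteq H$ and a real number $\lambda>1$ such
that
\begin{equation}\label{eq: folner}
|S_0\Phi|\ \ge\ \lambda|\Phi|\qquad\text{for every finite }\Phi\subseteq H.
\end{equation}
We use three standard facts about Kazhdan's property (T) \cite{BHV}. It passes
to quotients, it passes to subgroups of finite index, and an infinite group
with property (T) is nonamenable. An infinite group is \emph{just infinite} if
all of its nontrivial normal subgroups have finite index. By Zorn's lemma,
every infinite finitely generated group has a just infinite quotient.

Let $p$ be a prime and let $F$ be the free pro-$p$ group on a finite set $X$.
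Let $\omega$ be the augmentation ideal of $\mathbb{F}_p[[F]]$. For $1\ne r\in F$,
let $\deg r$ be the largest $k$ with $r-1\in\omega^k$, and put $\deg 1=\infty$.
The elements of degree at least $k$ form an open normal subgroup $D_k(F)$.

\begin{defn}
A finitely generated group $G$ is a \emph{Golod--Shafarevich group} if, for
some prime $p$, its pro-$p$ completion has a pro-$p$ presentation
$\langle X\mid \mathcal{R}\rangle$ with $X$ finite and
\begin{equation}\label{eq: gs}
1-|X|\tau+\sum_{r\in\mathcal{R}}\tau^{\deg r}\ <\ 0
\qquad\text{for some }\tau\in(0,1).
\end{equation}
\end{defn}

The set $\mathcal{R}$ may be infinite, and this is what allows $G$ to be a
torsion group. The one deep result that we quote is the following.

\begin{thm}[Ershov \cite{Er}]\label{thm: ershov}
Every Golod--Shafarevich group has an infinite quotient with property {\rm (T)}.
\end{thm}

\begin{prop}\label{prop: product}
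Every Golod--Shafarevich group has a subgroup of finite index that maps onto a
direct product of two nonamenable groups.
\end{prop}

\begin{proof}
Let $G$ be such a group and let $\widehat G$ be its pro-$p$ completion. Fix a
presentation of $\widehat G$ and a number $\tau$ as in (\ref{eq: gs}), and
choose $k$ so large that the inequality still holds when $\tau^k$ is added to
its left side. Let $G_k$ be the set of elements of $G$ whose image in
$\widehat G$ lies in the image of $D_k(F)$. This is a subgroup of finite index.

By Theorem \ref{thm: ershov}, there is a normal subgroup $N_1$ of $G$ such that
$G/N_1$ is just infinite and has property (T). As $N_1$ has infinite index, we
can choose $g\in G_k\setminus N_1$. Let $G'$ be the quotient of $G$ by the
normal closure of $g$. The pro-$p$ completion of $G'$ is obtained from
$\widehat G$ by adding one relator of degree at least $k$, so $G'$ is again a
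Golod--Shafarevich group. A second application of Theorem \ref{thm: ershov}
gives a normal subgroup $N_2$ of $G$ such that $g\in N_2$ and $G/N_2$ is
infinite with property (T).

The normal subgroup $N=N_1N_2$ properly contains $N_1$, and so it has finite
index in $G$. Therefore $N/N_1$ and $N/N_2$ are infinite groups with
property (T), and both are nonamenable. The natural map
$N\to N/N_1\times N/N_2$ is onto, because $N_2$ maps onto the first factor and
$N_1$ maps onto the second.
\end{proof}

\section{Combinatorial results}

In this section we construct matrices over a group algebra that enlarge the
support of every vector. The method, including the next lemma, is due to
Bartholdi \cite{Ba}. We give full proofs, since we need a bound on supports in
addition to injectivity.

\begin{lem}\label{lem: cycles}
Let $S$ be a nonempty finite set, and let $J$ be the set of pairs $(\sigma,C)$
in which $\sigma\in\Sym(S)$ and $C$ is an orbit of $\sigma$. Then:
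\begin{enumerate}
\item $|J|\le(1+\log|S|)\,|S|!$;
\item for each nonempty $I\subseteq S$, exactly $|S|!$ pairs $(\sigma,C)\in J$
satisfy $|C\cap I|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The number of pairs with $|C|=i$ is
$\binom{|S|}{i}(i-1)!\,(|S|-i)!=|S|!/i$. Summing over $i$ gives (1).

Deleting the elements of $S\setminus I$ from the cycles of a permutation
defines a map $\Sym(S)\to\Sym(I)$ whose fibres all have the same size. The
orbits $C$ of $\sigma$ with $|C\cap I|=1$ correspond to the fixed points of the
image of $\sigma$. A permutation of $I$ has one fixed point on average, and (2)
follows.
\end{proof}

\begin{notn}\label{notn: 1}
We use the following notation.
\begin{enumerate}
\item $K$ is a field and $H$ is a nonamenable group.
\item Elements of $(KH)^m$ are columns. Matrices over $KH$ act on them from the
left, and so define homomorphisms of right $KH$-modules.
\item We write $\psi\in(KH)^m$ as $\sum_{x\in H}\psi_x x$ with $\psi_x\in K^m$,
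and we put
$$\supp\psi=\{x\in H:\psi_x\ne0\},\qquad |\psi|=|\supp\psi|.$$
\end{enumerate}
\end{notn}

\begin{prop}\label{prop: expand}
Assume Notation \ref{notn: 1}. There are a positive integer $n$ and an
$n\times 2n$ matrix $A$ over $KH$ such that $|A\psi|\ge4|\psi|$ for all
$\psi\in(KH)^{2n}$.
\end{prop}

\begin{proof}
Take $S_0$ and $\lambda$ as in (\ref{eq: folner}). Choose a positive integer
$e$ with $\lambda^e\ge 6+2e\log|S_0|$, and put $S=S_0^e$. Then
\begin{equation}\label{eq: big}
|S\Phi|\ \ge\ \bigl(4+2(1+\log|S|)\bigr)|\Phi|
\qquad\text{for every finite }\Phi\subseteq H.
\end{equation}
Let $J$ be as in Lemma \ref{lem: cycles}.

Suppose first that $K$ has at least $|J||S|$ elements. Put $n=|J|$ and choose
distinct elements $\theta(j,s)\in K$ for $j\in J$ and $s\in S$. We index the
rows of $A$ by $J$, and for $j=(\sigma,C)$ and $1\le i\le 2n$ we set
$$A_{j,i}=\sum_{s\in C}\theta(j,s)^{i-1}s.$$

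Let $\psi\in(KH)^{2n}$ have support $\Phi$. For $x\in\Phi$, let $f_x$ be the
nonzero polynomial of degree less than $2n$ whose coefficients are the entries
of $\psi_x$. For $y\in S\Phi$, the set $I_y=\{s\in S:s^{-1}y\in\Phi\}$ is
nonempty, and the coefficient of $y$ in the entry of $A\psi$ indexed by
$j=(\sigma,C)$ is
\begin{equation}\label{eq: coeff}
\sum_{s\in C\cap I_y}f_{s^{-1}y}\bigl(\theta(j,s)\bigr).
\end{equation}

Let $Z$ be the set of triples $(x,j,s)\in\Phi\times J\times S$ with
$f_x(\theta(j,s))=0$. Each $f_x$ has fewer than $2n$ roots, so
$|Z|\le2n|\Phi|$. Now suppose that $y\in S\Phi$ is not in the support of
$A\psi$. By Lemma \ref{lem: cycles}(2), there are $|S|!$ indices $j$ for which
the sum (\ref{eq: coeff}) has just one term. That term vanishes, so we obtain
$|S|!$ triples $(x,j,s)\in Z$ with $sx=y$. Different elements $y$ give
different triples. Hence
$$|S\Phi\setminus\supp A\psi|\ \le\ \frac{2n|\Phi|}{|S|!}
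\ \le\ 2(1+\log|S|)|\Phi|,$$
by Lemma \ref{lem: cycles}(1). Together with (\ref{eq: big}), this gives
$|A\psi|\ge4|\Phi|$.

If $K$ has fewer than $|J||S|$ elements, we carry out the construction over a
sufficiently large finite extension $L$ of $K$, of degree $d$ say. A $K$-basis
of $L$ identifies $(LH)^m$ with $(KH)^{dm}$ as a right $KH$-module, and this
identification preserves supports. We obtain the required matrix with $n=d|J|$.
\end{proof}

What matters in the next statement is that the number of rows does not depend
on $m$ or on $c$.

\begin{cor}\label{cor: expand}
Let $n$ be as in Proposition \ref{prop: expand}. For all positive integers $m$
and $c$, there is an $n\times m$ matrix $B$ over $KH$ such that
$|B\psi|\ge c|\psi|$ for all $\psi\in(KH)^m$.
\end{cor}

\begin{proof}
Define matrices $A^{(k)}$ of size $n\times2^kn$ by
$$A^{(1)}=A,\qquad
A^{(k+1)}=A\begin{pmatrix}A^{(k)}&0\\0&A^{(k)}\end{pmatrix}.$$
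We claim that $|A^{(k)}\psi|\ge2^{k+1}|\psi|$ for all $\psi$. This holds for
$k=1$. Assume it for $k$, and split $\psi\in(KH)^{2^{k+1}n}$ into its upper and
lower halves $\psi'$ and $\psi''$. Since $|\psi|\le|\psi'|+|\psi''|$, we have
$$|A^{(k+1)}\psi|\ \ge\ 4\max\bigl(|A^{(k)}\psi'|,|A^{(k)}\psi''|\bigr)
\ \ge\ 4\cdot2^{k+1}\cdot\frac{|\psi|}{2}\ =\ 2^{k+2}|\psi|.$$
This proves the claim. For $k$ large, the first $m$ columns of $A^{(k)}$ form a
suitable matrix $B$.
\end{proof}

\section{Construction}

We now prove Theorems \ref{thm: main1} and \ref{thm: main2}. We shall twice use
the fact that the right $KH$-modules $(KH)^a$ and $(KH)^b$ are not isomorphic
when $a\ne b$, as one sees by tensoring with the trivial module. Our first
lemma is a form of Jategaonkar's argument \cite{Ja}.

\begin{lem}\label{lem: free}
Let $A$ be as in Proposition \ref{prop: expand}, and write $A=(A_1\ \,A_2)$
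with $A_1,A_2\in M_n(KH)$. Then $A_1$ and $A_2$ freely generate a free
$K$-subalgebra of $M_n(KH)$.
\end{lem}

\begin{proof}
Suppose not, and let $f\in K\{x,y\}$ be a nonzero polynomial of least degree
with $f(A_1,A_2)=0$. Write $f=\alpha+xf_1+yf_2$ with $\alpha\in K$, so that
$$A_1f_1(A_1,A_2)+A_2f_2(A_1,A_2)=-\alpha I_n.$$
The map $A\colon(KH)^{2n}\to(KH)^n$ is injective. If $\alpha\ne0$ then it is
also surjective, which is impossible. Thus $\alpha=0$, and injectivity gives
$f_1(A_1,A_2)=f_2(A_1,A_2)=0$. One of $f_1$ and $f_2$ is nonzero and has
smaller degree than $f$, a contradiction.
\end{proof}

The next result is what allows us to remove the matrices. It cannot be obtained
from finite quotients: if $H$ is a $p$-group and $K$ has characteristic $p$,
then they contribute only the trivial simple module. We instead write down a
module by generators and relations. The relations force each of its simple
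quotients to be large, and Corollary \ref{cor: expand} shows that they do not
force the module to be zero.

\begin{prop}\label{prop: simple}
Let $K$ be a field, let $H$ be a nonamenable group, and let $r$ be a positive
integer. Then $KH$ has a simple module $M$ whose dimension over the division
ring $\End_{KH}(M)$ is at least $r$ (and possibly infinite).
\end{prop}

\begin{proof}
Put $R=KH$. Since $R$ is isomorphic to its opposite ring, we may work with
right modules. Let $n$ be as in Proposition \ref{prop: expand}, and put
$$q=2nr,\qquad \Gamma=\{1,\ldots,n\}\times\{1,\ldots,q\},\qquad
\Lambda=\Gamma\times\{1,\ldots,q\}.$$
By Corollary \ref{cor: expand}, there is a matrix $B$ over $R$, with $n$ rows
and with columns indexed by $\Lambda$, such that
\begin{equation}\label{eq: B}
|B\psi|\ \ge\ (q+1)|\psi|\qquad\text{for all }\psi\in R^{\Lambda}.
\end{equation}
Let $Y$ be the right $R$-module with generators $u_\gamma$, for
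$\gamma\in\Gamma$, and relations
\begin{equation}\label{eq: rel}
\sum_{i=1}^n u_{(i,\ell)}B_{i,(\gamma,k)}=\delta_{k\ell}\,u_\gamma
\qquad\bigl((\gamma,k)\in\Lambda,\ 1\le\ell\le q\bigr).
\end{equation}

We first show that $Y\ne0$. The module $Y$ is the cokernel of a map
$$\beta\colon(R^{\Lambda})^q\to(R^n)^q,\qquad
\beta(\psi)=(B\psi_1,\ldots,B\psi_q)-E\psi,$$
where $\psi=(\psi_1,\ldots,\psi_q)$ and $E$ is the matrix of zeros and ones
given by the right sides of (\ref{eq: rel}). The entries of $E$ lie in $K$, so
$|E\psi|\le|\psi|$. If $\psi\ne0$, then $|\psi_\ell|\ge|\psi|/q$ for some
$\ell$, and (\ref{eq: B}) gives
$$|(B\psi_1,\ldots,B\psi_q)|\ \ge\ \frac{q+1}{q}\,|\psi|\ >\ |E\psi|.$$
Hence $\beta$ is injective. Its domain is free of rank $nq^3$ and its codomain
is free of rank $nq$. As $q\ge2$, these modules are not isomorphic. Therefore
$\beta$ is not surjective, and $Y\ne0$.

Next we show that $Y^q$ is generated by $n$ elements. For $1\le i\le n$, put
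$$w_i=(u_{(i,1)},\ldots,u_{(i,q)})\in Y^q.$$
By (\ref{eq: rel}), the element $\sum_i w_iB_{i,(\gamma,k)}$ has $u_\gamma$ in
position $k$ and zero elsewhere. These elements generate $Y^q$, and hence so do
$w_1,\ldots,w_n$.

Since $Y$ is nonzero and finitely generated, it has a simple quotient $M$, and
$M^q$ is also generated by $n$ elements. Suppose that $M$ has finite dimension
$d$ over $\End_R(M)$, and let $P$ be its annihilator. By the Jacobson density
theorem, $R/P$ is a ring of $d\times d$ matrices over a division ring, so it
has length $d$ as a right module. As $M^q$ is a quotient of $(R/P)^n$,
comparing lengths gives $q\le nd$. Thus $d\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
Let $N$ be a subgroup of $G$ that maps onto $H_1\times H_2$, where $H_1$ and
$H_2$ are nonamenable. Then the subalgebra $KN$ of $KG$ maps onto
$$K[H_1\times H_2]=KH_1\otimes_K KH_2.$$
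Any preimages of a pair of free generators are again free generators, so it is
enough to find such a pair in this tensor product.

By Lemma \ref{lem: free}, there are a positive integer $n$ and matrices
$A_1,A_2\in M_n(KH_1)$ that freely generate a free algebra. By Proposition
\ref{prop: simple}, there is a simple left $KH_2$-module $M$ containing
elements $v_1,\ldots,v_n$ that are linearly independent over $\End_{KH_2}(M)$.
By the density theorem, there are elements $\varepsilon_{ij}\in KH_2$ with
$$\varepsilon_{ij}v_k=\delta_{jk}v_i\qquad(1\le i,j,k\le n).$$
For $t=1,2$, we define
$$a_t=\sum_{i,j=1}^n(A_t)_{ij}\otimes\varepsilon_{ij}
\ \in\ KH_1\otimes_K KH_2.$$

The algebra $KH_1\otimes_K KH_2$ acts on $KH_1\otimes_K M$. Since the $v_i$ are
linearly independent over $K$, the map
$$\iota\colon(KH_1)^n\to KH_1\otimes_K M,\qquad
\iota(z_1,\ldots,z_n)=\sum_{k=1}^n z_k\otimes v_k,$$
is injective. For $z\in(KH_1)^n$ we have
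$$a_t\,\iota(z)=\sum_{i,j=1}^n(A_t)_{ij}z_j\otimes v_i=\iota(A_tz).$$
It follows that $f(a_1,a_2)\,\iota(z)=\iota(f(A_1,A_2)z)$ for every
$f\in K\{x,y\}$. If $f(a_1,a_2)=0$, then $f(A_1,A_2)=0$, and so $f=0$. Thus
$a_1$ and $a_2$ freely generate a free algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main1}]
By Proposition \ref{prop: product} and Theorem \ref{thm: main2}, the algebra
$KG$ contains a pair of free generators. Each of them is transcendental over
$K$, and subtracting its augmentation gives an element of the augmentation
ideal that is not nilpotent.
\end{proof}

\section{Concluding remarks and questions}

The two factors in Theorem \ref{thm: main2} play different roles. The first
supplies a free pair of matrices, while the second is used only through
Proposition \ref{prop: simple}. The proof therefore shows that if $H$ is
nonamenable, then there is an integer $n$, depending only on $H$ and $K$, such
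that $KH\otimes_K C$ contains a free algebra for every $K$-algebra $C$ having a
simple module of dimension at least $n$ over its endomorphism ring. We have not
been able to dispense with $C$.

\begin{quest}
Does the group algebra of every nonamenable group contain a free algebra on two
generators?
\end{quest}

We control the elements $a_1$ and $a_2$ only on the image of $\iota$, and so
our argument does not show that they generate a free right ideal. In
particular, it does not settle the following case of
\cite[Conjecture 0.1]{KL}.

\begin{quest}
If $G$ is a Golod--Shafarevich group, does $\mathbb{Z}G$ contain a free right
ideal of rank two?
\end{quest}

Finally, the expansion (\ref{eq: folner}) is the source of everything proved
here. The group algebra of a group of subexponential growth has subexponential
growth, and so it contains no free algebra on two generators. For such groups a
different way of finding transcendental elements is needed. The question below
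asks whether the examples of Bell and Young \cite{BY} have an analogue among
group algebras. By Gromov's theorem \cite{Gr}, a group giving a positive answer
cannot have polynomially bounded growth.

\begin{quest}
Is there an infinite finitely generated group of subexponential growth whose
group algebra over some field is algebraic?
\end{quest}

\end{document}
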